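# Unit-Level Inference for the Number of Factors

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a finite-sample test for the number of latent factors in a panel, with unknown factors, unknown loadings and no parametric model for the errors. Parallel analysis, the standard permutation method, is known to be exact only under the null of no factors, and a strong factor can keep it from finding a weak one. We instead hold out a few dates and estimate loadings from the others. We then compare the worst-fitting combination of these loadings with the best-fitting combination after the units are relabeled. The two scores bracket an unobservable score from which the signal has been removed exactly. The resulting lower confidence bound is valid whenever the held-out errors are exchangeable across units given the training data. A paired version, valid up to a factor of two, allows covariates and autoregressive errors with unknown coefficients, including unit roots. Under moment and signal conditions on the held-out dates, the bound counts every factor that separates from the noise, however strong the other factors are. With Gaussian errors, it attains the optimal detection threshold.

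## 1. Introduction

Factor models are widely used in psychometrics, finance and panel econometrics. They describe each unit's outcomes by a few common factors, weighted by loadings specific to the unit. Almost every application begins by choosing the number of factors, and later estimates depend on that choice.

Attaching an error rate to the choice is harder than making it. The null of at most $r$ factors leaves an entire rank-$r$ matrix unspecified. Its dimension grows with both sides of the panel, and its weaker components cannot be estimated consistently.

One class of methods relies on the distribution of sample eigenvalues. Bai and Ng (2002) and Onatski (2009) give large-sample procedures. Finite-sample results are available for Gaussian errors (Schott, 1984; Johnstone, 2001; Choi, Taylor and Tibshirani, 2017).

A second class relies on permutations. Parallel analysis (Horn, 1965), in the form of Buja and Eyuboglu (1992), shuffles each column of the panel and compares singular values. When factors are present, it shuffles the signal together with the errors. Its justification is then asymptotic, and a strong factor can inflate the reference distribution enough to hide a weaker one (Dobriban, 2020). The mosaic permutation test of Spector et al. (2024) is exact, but it takes the loadings as known.

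This leaves a basic question. **Can the null of at most $r$ unknown factors be tested at a guaranteed level in every sample, assuming only exchangeable errors, without losing the ability to detect weak factors?** We know of no earlier test with both properties.

In this article, we answer yes. Our test resembles the approach of Liu and Xu (2026) to panel counterfactuals. They hide a set of outcomes, assign every unit the same task, and use exchangeability across units in place of assumptions on the time series. With fixed signals, exchangeable errors suffice for their guarantee if the prediction rule removes the signal exactly. A rule with estimated loadings generally does not.

We show that the rule that removes the signal never has to be computed. Its score lies between two observable scores, so it can serve as a hypothetical quantity in the proof. This gives three results.

1. The probability of reporting too many factors is at most $\alpha$, for every signal and every panel size.
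2. With covariates or autoregressive errors, an all-pairs counting argument gives the bound $2\alpha$.
3. The procedure finds every factor that separates from the noise, under the conditions of Section 3. For Gaussian errors in an $N\times T$ panel, it finds factors with squared singular value above $\sqrt{NT}$, and no method can consistently find weaker ones.

**Table 1. Approaches to inference on the number of factors**

| Approach | Loadings | Finite-sample level when factors are present |
|---|---|---|
| Eigenvalue asymptotics | unknown | not established |
| Gaussian theory | unknown | under Gaussian errors |
| Parallel analysis | unknown | not established |
| Mosaic permutation test | known | under exchangeable errors |
| Relabeling held-out dates' units | unknown | under exchangeable errors |

*Note:* The last row is the method of this article.

Section 2 builds the tests, and Section 3 gives their power and its limits. Section 4 relates them to earlier methods, Section 5 covers dependent and heteroskedastic errors, and Section 6 gives practical advice. Formal statements and complete proofs are collected in the Supplementary Materials (SM). The article is theoretical and reports no simulations.

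## 2. Testing the Number of Factors

In this section, we split the dates into two blocks and define two observable scores. We then show that they bracket a score that depends on the held-out outcomes only through their errors.

### 2.1 The model and the held-out dates

We observe $N$ units at $T$ dates. The columns may equally be questionnaire items or other variables. The outcome matrix is

$$
Y=X\Gamma+\Lambda F^\top+E .
$$

The matrix $X$ holds observed unit characteristics and has unknown coefficients $\Gamma$. In the basic case $X=\mathbf 1$, so that $X\Gamma$ contains the date effects. The loadings $\Lambda$ and factors $F$ have $r$ columns and are fixed and arbitrary.

Without looking at the outcomes, we choose a set $B$ of $m$ *held-out dates*. The set $A$ of *training dates* contains the rest. From $Y_A$ we compute a *pilot* $U_k$, an $N\times k$ matrix of estimated loadings. Any algorithm may be used. Our default is the first $k$ left singular vectors of $Y_A$ after residualizing on $X$.

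Let $\mathcal G$ collect the signals, $X$, the split and the training outcomes. We assume that, for every permutation matrix $g$,

$$
gE_B\mid\mathcal G\ \stackrel d=\ E_B\mid\mathcal G. \tag{1}
$$

For example, suppose 500 respondents answer 60 items and we hold out seven. Condition (1) holds if the errors on these seven items are i.i.d. across respondents and independent of the signals and the other errors. The seven errors may be correlated with one another and need not have moments.

### 2.2 Two scores and a bracket

For a vector $u\in\mathbb R^N$, let $Q(u;Y_B\mid W)$ be the partial $R^2$ from regressing $u$ on the held-out outcomes, controlling for $W$. Let $\underline Q(U_k;Y_B\mid W)$ and $\overline Q(U_k;Y_B\mid W)$ be its minimum and maximum over nontrivial combinations of the columns of $U_k$. These are the smallest and largest squared partial canonical correlations.

Let $P$ project onto the combinations of held-out dates that contain no signal. This projection is unknown, but it discards at most $r$ dimensions. If $k>r$, some combination of the pilot's columns is orthogonal to all the discarded directions. Hence, whenever $W$ includes $X$,

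$$
\underline Q(U_k;Y_B\mid W)\ \le\ \overline Q(U_k;E_BP\mid W)\ \le\ \overline Q(U_k;Y_B\mid W) \tag{2}
$$

(SM Lemma 1). The middle term is free of the held-out signal, and the outer terms are observable.

### 2.3 The relabeling test

Take $X=\mathbf 1$ and draw independent uniform permutations $g_1,\dots,g_J$. We use the left side of (2) for the actual labels and the right side for the permuted ones:

$$
p_k=\frac{1+\sum_{j=1}^J\mathbf 1\{\overline Q(g_jU_k;Y_B\mid X)\ge\underline Q(U_k;Y_B\mid X)\}}{J+1}. \tag{3}
$$

For $k>r$, this $p$-value is at least as large as the permutation $p$-value of the hypothetical score. Let $\hat r$ be the largest $k$ for which $p_1,\dots,p_k$ are all at most $\alpha$, with $\hat r=0$ if $p_1>\alpha$. Then

$$
\Pr\{\hat r\le r\mid\mathcal G\}\ge1-\alpha \tag{4}
$$

(SM Theorem 1). A poor pilot lowers $\hat r$ but cannot invalidate (4).

### 2.4 The paired test

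With general covariates, relabeling the units also moves $X$. Comparison $j$ therefore controls for $W_j=[X,\,g_jX]$ on both sides:

$$
p_k=\frac{1+\sum_{j=1}^J\mathbf 1\{\overline Q(g_jU_k;Y_B\mid W_j)\ge\underline Q(U_k;Y_B\mid W_j)\}}{J+1}. \tag{5}
$$

Each labeling now has a different score against each opponent, as in the Jackknife+. We arrange the hypothetical scores in an all-pairs table and count the labelings that win almost all their comparisons. This gives

$$
\Pr\{\hat r\le r\mid\mathcal G\}\ge1-2\alpha \tag{6}
$$

(SM Theorem 1). When $X=\mathbf 1$, (5) reduces to (3).

## 3. Detectable Factors: Conditions and Limits

A valid lower bound is useful only if it is large when factors are present. In this section, we first explain why an assumption such as (1) is needed. We then bound the power and show that the detection threshold is optimal.

### 3.1 Error exchangeability and a counterexample

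Exchangeability of entire error paths would not suffice. If the rows of $\Lambda$ are i.i.d., then $\Lambda F^\top$ is itself a matrix of exchangeable paths. Any such factor could be reclassified as error, and no valid test could detect it. Conditioning on the training outcomes in (1) rules this out.

### 3.2 Power without shadowing

Suppose that the held-out errors, after a linear transformation of the dates, are independent with unit variances and bounded fourth moments. Let $s_k$ measure the held-out signal along the pilot's least favorable direction, with each factor's contribution capped at order $N$. For $m\le N^{1/3}$ and $\alpha(J+1)\ge2$,

$$
\Pr\{p_k>\alpha\mid\mathcal G\}\le\frac C\alpha\left(\frac{\sqrt m}{s_k}+\frac m{\sqrt N}\right) \tag{7}
$$

(SM Theorem 2). The constant does not depend on the size of the signal. A strong factor cannot hide a weak one because it adds only one regressor, whose expected contribution to a relabeled $R^2$ is of order $1/N$.

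Following Dobriban (2020), call the $k$th factor *perceptible* if the $k$th singular value of the training outcomes exceeds the norm of the training errors by a fixed proportion. The default pilot then has nonvanishing overlap with the loadings. If the held-out dates carry a proportionate share of the signal and $m$ grows, (7) gives $\hat r\ge k$ with probability tending to one (SM Theorem 3). The training errors may have any distribution.

### 3.3 The detection threshold

Suppose the errors are standard Gaussian and $T/N$ has a positive finite limit. Holding out $\lfloor N^{1/3}\rfloor$ random dates removes a vanishing fraction of the data. When the factors are spread over the dates, the test finds each factor whose singular value satisfies

$$
\liminf\ \sigma^2/\sqrt{NT}>1
$$

(SM Corollary 1). Below this threshold, any method whose false positive rate tends to zero also has vanishing power against a randomly oriented factor (SM Proposition 2). This holds even if the method knows the error distribution and all the other factors.

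## 4. Connections to Existing Methods

In this section, we identify the ideas that our procedure shares with earlier work.

### 4.1 Parallel analysis

Dobriban and Owen (2019) reduce shadowing by subtracting estimated factors. Hong, Sheng and Dobriban (2020) handle heteroskedasticity by flipping signs. When factors are present, the guarantees in both papers are asymptotic. We permute only the match between two blocks of dates, so the held-out signal keeps its low rank. Our results do not show that parallel analysis itself has a finite-sample guarantee.

### 4.2 Canonical correlations and cross-validation

Bounding a later eigenvalue by the first eigenvalue of a signal-free problem is classical in Gaussian theory (Schott, 1984; Johnstone, 2001). Winkler et al. (2020) study permutation tests for canonical correlations. They show that comparing each correlation with its own permuted counterpart over-rejects beyond the first. Using the largest permuted correlation as the reference, as we do, is the familiar maximum-statistic adjustment.

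Held-out blocks are used for rank selection by Owen and Perry (2009), and for asymptotic tests of graph dimension by Chen et al. (2021). Our contribution is the finite-sample guarantee for an arbitrary unknown low-rank signal, together with the proof that it is compatible with the optimal threshold. The threshold itself is known (Baik, Ben Arous and Péché, 2005; Benaych-Georges and Nadakuditi, 2012; Onatski, Moreira and Hallin, 2013).

### 4.3 Unit-level conformal inference

Liu and Xu (2026) treat the number of factors as a tuning value and study treatment effects. We share with them the comparison across units and the role of exact signal removal, and take from them the use of an unobservable table in the proof for the paired test. The counting argument is due to Barber et al. (2021). Controlling for both $X$ and its relabeled copy is due to Guan (2024); see also Li, Zhou and Zhang (2026). Those two papers remove an observed regressor space, whereas the bracket also handles an unobserved one.

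## 5. Extensions

In this section, we allow two departures from (1).

### 5.1 Serial dependence and nonstationarity

Suppose the errors follow an autoregression of order $d$. Its coefficients are common to the units but may be unknown and may change over time. We hold out the last $m$ dates and add the last $d$ training outcomes to $X$.

The inherited part of the held-out errors then splits into a covariate term and a term in the span of the existing loadings. The rank does not rise, so (6) holds whenever the innovations are exchangeable across units given the past (SM Proposition 1). Unit roots and explosive roots are allowed.

### 5.2 Heteroskedasticity and clusters

SM Theorem 1 applies to any finite group of orthogonal transformations of the units. Flipping signs cluster by cluster covers errors that, given $\mathcal G$, are symmetric and independent across clusters. Variances and dependence within clusters are then unrestricted. Our power results cover permutations only.

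## 6. Recommendations for Applied Researchers

First, report $\hat r$ as a lower confidence bound. No informative upper bound exists, because an arbitrarily weak factor cannot be excluded.

Second, choose the held-out dates before seeing the outcomes. They must be at least as numerous as the factors to be detected, and far fewer than the units. The restriction $m\le N^{1/3}$ enters only our power analysis, whose constants we have not optimized.

Third, use the paired test at level $\alpha/2$ when covariates or lagged outcomes are needed. Dependence between the blocks that these controls do not absorb can be counted as factors.

Finally, use the best pilot available. Sparsity, robust preprocessing and outside information can all raise $s_k$ without affecting the level.

---

# Supplementary Materials

## A1. Setup, results and proofs

### A1.1 Formal setup and the bracket

For a matrix $Z$ with $N$ rows, $\Pi_Z$ is the orthogonal projection onto its column space $\operatorname{col}(Z)$, and $M_Z=I-\Pi_Z$. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\sigma_j$ for the $j$th largest singular value. Define

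$$
Q(u;Z\mid W)=\frac{\|\Pi_{M_WZ}M_Wu\|^2}{\|M_Wu\|^2},
$$

with value zero if $M_Wu=0$. Let $\underline Q(U;Z\mid W)$ and $\overline Q(U;Z\mid W)$ be the minimum and maximum of $Q(Uw;Z\mid W)$ over $w\ne0$. These scores are unchanged when $U$, $Z$ and $W$ are all multiplied on the left by the same orthogonal matrix.

Let $\mathbb G$ be a finite group of orthogonal $N\times N$ matrices. The draws $g_1,\dots,g_J$ are i.i.d. uniform on $\mathbb G$ and independent of everything else. Throughout, $p_k$ is given by (5).

**Assumption 1 (Low rank and invariance).** The held-out outcomes satisfy

$$
Y_B=X\Gamma_B+\Theta_B+E_B,\qquad \operatorname{rank}\Theta_B\le r.
$$

The matrices $X$, $\Theta_B$ and $U_k$ are $\mathcal G$-measurable, and (1) holds for every $g\in\mathbb G$.

Let $P$ be the orthogonal projection of $\mathbb R^m$ onto the null space of $\Theta_B$. It is $\mathcal G$-measurable, and $\operatorname{rank}(I-P)\le r$.

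**Lemma 1 (Bracket).** *If $U$ has $k>r$ columns and $\operatorname{col}(X)\subseteq\operatorname{col}(W)$, then*

$$
\underline Q(U;Y_B\mid W)\le\overline Q(U;E_BP\mid W)\le\overline Q(U;Y_B\mid W).
$$

*Proof.* Let $\mathcal S=\operatorname{col}(M_WY_B)$ and $\mathcal S_0=\operatorname{col}(M_WE_BP)$. Since $M_WY_BP=M_WE_BP$, we have $\mathcal S_0\subseteq\mathcal S$. This proves the second inequality.

The space $\mathcal S$ is spanned by $\mathcal S_0$ and the columns of $M_WY_B(I-P)$. The orthogonal complement of $\mathcal S_0$ within $\mathcal S$ therefore has dimension at most $r<k$. Choose $w\ne0$ with $M_WUw$ orthogonal to this complement. Then $Q(Uw;Y_B\mid W)=Q(Uw;E_BP\mid W)$, which proves the first inequality. ∎

### A1.2 Finite-sample level

**Theorem 1 (Level and coverage).** *Suppose Assumption 1 holds and $k>r$. Let $\alpha\in(0,1)$ and $a=\lfloor\alpha(J+1)\rfloor$.*

1. *If $\operatorname{col}(gX)=\operatorname{col}(X)$ for every $g\in\mathbb G$, then $\Pr\{p_k\le\alpha\mid\mathcal G\}\le a/(J+1)\le\alpha$.*
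2. *For every $X$, $\Pr\{p_k\le\alpha\mid\mathcal G\}\le(2a-1)_+/(J+1)\le2\alpha$.*

*The same bounds hold for $\Pr\{\hat r>r\mid\mathcal G\}$.*

*Proof.* Condition on $\mathcal G$. If $a=0$, the test never rejects, so suppose $a\ge1$. For $g,h\in\mathbb G$, define the hypothetical score

$$
R(g,h;E_B)=\overline Q\bigl(gU_k;E_BP\mid[gX,hX]\bigr).
$$

By Lemma 1, applied to $U_k$ and to $g_jU_k$,

$$
\underline Q(U_k;Y_B\mid W_j)\le R(I,g_j;E_B),\qquad
R(g_j,I;E_B)\le\overline Q(g_jU_k;Y_B\mid W_j).
$$

Thus $p_k\le\alpha$ implies

$$
\#\{j:R(g_j,I;E_B)\ge R(I,g_j;E_B)\}\le a-1. \tag{A1}
$$

Draw $h_0$ uniformly from $\mathbb G$, independently of everything else, and put $h_j=h_0g_j$. Then $h_0,\dots,h_J$ are i.i.d. uniform. By (1), replacing $E_B$ with $h_0^{-1}E_B$ leaves the probability of (A1) unchanged. Orthogonal invariance gives

$$
R(g,h;h_0^{-1}E_B)=R(h_0g,h_0h;E_B).
$$

Write $R_{ij}=R(h_i,h_j;E_B)$ and

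$$
\mathcal D=\bigl\{i\in\{0,\dots,J\}:\#\{j\ne i:R_{ji}\ge R_{ij}\}\le a-1\bigr\}.
$$

The probability of (A1) is $\Pr\{0\in\mathcal D\}$. The table $[R_{ij}]$ is jointly exchangeable, so this probability equals $\mathbb E|\mathcal D|/(J+1)$.

Every pair of indices in $\mathcal D$ adds at least one to the count of one of its members. Hence $\binom{|\mathcal D|}2\le|\mathcal D|(a-1)$, and $|\mathcal D|\le2a-1$. This proves part 2.

In part 1, $R_{ij}$ does not depend on $j$. The member of $\mathcal D$ with the smallest score has count at least $|\mathcal D|-1$, so $|\mathcal D|\le a$.

Finally, $\hat r>r$ implies $p_{r+1}\le\alpha$. ∎

### A1.3 Autoregressive errors

Write $y_t$ and $e_t$ for the vectors of outcomes and errors at date $t$, and $f_t$ for the factors.

**Proposition 1 (Unknown autoregression).** *Let $B$ consist of the last $m$ dates and $D$ of the $d$ dates before them. Suppose that $y_t=\delta_t\mathbf 1+\Lambda f_t+e_t$ for $t\in D\cup B$, where $\Lambda$ has $r$ columns, and that*

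$$
e_t=\sum_{l=1}^d\phi_{tl}e_{t-l}+\xi_t,\qquad t\in B,
$$

*for nonrandom scalars $\phi_{tl}$. If the innovation matrix $\Xi_B=(\xi_t)_{t\in B}$ satisfies (1), then Assumption 1 holds with $X=[\mathbf 1,Y_D]$.*

*Proof.* Iterating the recursion gives $E_B=E_D\Phi+\Xi_B\Psi$ for nonrandom matrices $\Phi$ and $\Psi$, where $\Psi$ is triangular with unit diagonal. Substituting $E_D=Y_D-\mathbf 1\delta_D^\top-\Lambda F_D^\top$ yields

$$
Y_B=\mathbf 1(\delta_B^\top-\delta_D^\top\Phi)+Y_D\Phi+\Lambda(F_B^\top-F_D^\top\Phi)+\Xi_B\Psi .
$$

The first two terms have columns in $\operatorname{col}(X)$, and $X$ is $\mathcal G$-measurable. The third term is $\mathcal G$-measurable with rank at most $r$. The fourth satisfies (1). ∎

### A1.4 Power

In the rest of the SM, $\mathbb G$ is the group of all permutation matrices and $\mathbf 1\in\operatorname{col}(X)$. Let $q=\operatorname{rank}X$.

**Assumption 2 (Held-out moments).** The held-out errors are $E_B=E\Psi$ for an invertible $\mathcal G$-measurable matrix $\Psi$. Given $\mathcal G$, the entries of the $N\times m$ matrix $E$ are independent, with mean zero, variance one and fourth moment at most $\kappa$.

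Suppose that $M_XU_k$ has rank $k$, and let $U$ be an orthonormal basis of its column space. Define

$$
\Theta=M_X\Theta_B\Psi^{-1},\qquad
K=\Bigl(I+\frac2N\Theta^\top\Theta\Bigr)^{-1},\qquad
s_k=\lambda_{\min}(U^\top\Theta K\Theta^\top U).
$$

**Theorem 2 (Finite-sample power).** *Under Assumptions 1 and 2, if $m^3\le N$ and $\alpha(J+1)\ge2$, then (7) holds with a constant $C$ that depends only on $r$, $q$ and $\kappa$.*

The proof, at the end of this subsection, uses the following lemma.

**Lemma 2 (Nearly orthogonal subspaces).** *Let $\Pi_1$ and $\Pi_2$ project onto $\mathcal S_1$ and $\mathcal S_2$, with $\|\Pi_1\Pi_2\|^2\le\beta<1$. If $v\perp\mathcal S_2$, then the projection of $v$ onto $\mathcal S_1+\mathcal S_2$ has squared norm at most $\|\Pi_1v\|^2/(1-\beta)$.*

*Proof.* Let $z=x+y$ with $x\in\mathcal S_1$ and $y\in\mathcal S_2$. Then $\|z\|^2\ge\|(I-\Pi_2)x\|^2\ge(1-\beta)\|x\|^2$, and $|v^\top z|=|v^\top x|\le\|\Pi_1v\|\|x\|$. Maximize over unit vectors $z$. ∎

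**Theorem 3 (Perceptible factors).** *Consider a sequence of panels satisfying Assumptions 1 and 2, with $r$, $q$ and $\kappa$ fixed. Suppose that*

$$
Y_A=X\Gamma_A+\Lambda F_A^\top+E_A,\qquad \operatorname{col}(\Theta_B)\subseteq\operatorname{col}(\Lambda),
$$

*where $\Lambda$ has $r$ columns, and use the default pilots. Let $m^3\le N$, $\alpha\sqrt m\to\infty$ and $\alpha(J+1)\ge2$. If, for some $c\in(0,1)$ and with probability tending to one,*

$$
\sigma_r(\Theta)^2\ge cm
\qquad\text{and}\qquad
\sigma_k(M_XY_A)>(1+c)\|M_XE_A\|, \tag{A2}
$$

*then $\Pr\{\hat r\ge k\}\to1$.*

*Proof.* Work on the event (A2). Let $L$ be an orthonormal basis of $\operatorname{col}(\Theta)$, which then equals $\operatorname{col}(M_X\Lambda)$.

We first bound the pilot's overlap, as in Wedin (1972). A unit vector $u\in\operatorname{col}(U)$ can be written as $u=M_XY_Av$ with $\|v\|\le1/\sigma_k(M_XY_A)$. Therefore

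$$
\|(I-LL^\top)u\|=\|(I-LL^\top)M_XE_Av\|\le(1+c)^{-1}.
$$

The nonzero eigenvalues of $\Theta K\Theta^\top$ are $\sigma_j(\Theta)^2/(1+2\sigma_j(\Theta)^2/N)$. Each is at least $\min\{\sigma_r(\Theta)^2,N\}/3\ge cm/3$. Hence

$$
s_k\ge\frac{cm}3\bigl(1-(1+c)^{-2}\bigr).
$$

Since $m/\sqrt N\le m^{-1/2}$, Theorem 2 gives $\Pr\{p_k>\alpha\}\to0$.

The default pilots are nested. As $k$ grows, $\underline Q$ cannot rise and $\overline Q$ cannot fall, so $p_1\le\dots\le p_k$. ∎

*Proof of Theorem 2.* Condition on $\mathcal G$. We may assume $s_k>0$, which forces $k\le r$. Let $g$ be one uniform permutation, and put $W=[X,gX]$ and $M=M_W$. Replacing $Y_B$ with $Y=\Theta+E$ and $U_k$ with $U$ changes no score in (5). Below, $C$ depends only on $(r,q,\kappa)$.

*Step 1: error terms.* Let $L$ and $V$ be orthonormal bases of the column and row spaces of $\Theta$. Let $\bar X$ be an orthonormal basis of $\operatorname{col}(X)\cap\mathbf 1^\perp$, and put $H=M_{\mathbf 1}$. The matrix $\Pi'=\Pi_{[\mathbf 1,E,X,L]}-\Pi_{[\mathbf 1,E]}$ is a projection of rank at most $q+r$ that does not depend on $g$. Define

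$$
\epsilon=\Bigl\|\frac{E^\top E}N-I\Bigr\|_F+\frac{\|L^\top E\|_F^2}N+\frac{\|\mathbf 1^\top E\|^2}{N^2}+\|\Pi_{[X,Y]}g\bar X\|_F^2
$$

and

$$
\begin{aligned}
\zeta&=\|U^\top M(EE^\top-mI)MU\|_F, & \zeta'&=\|U^\top g^\top EE^\top gU-mI\|_F,\\
\chi&=\|V^\top E^\top MU\|_F^2, & \chi'&=N\|\Pi'gU\|_F^2,\\
\omega&=N\|\bar X^\top g^\top U\|_F^2.
\end{aligned}
$$

For a unit vector $v\perp\mathbf 1$, we have $\mathbb E[gvv^\top g^\top]=H/(N-1)$. Also, $\mathbb E\|E^\top E/N-I\|_F^2\le\kappa m^2/N$. These facts give

$$
\mathbb E\epsilon\le Cm/\sqrt N,\qquad \mathbb E(\chi+\chi'+\omega)\le C.
$$

Given $g$, each matrix in $\zeta$ and $\zeta'$ is a sum of $m$ independent centered terms, one per column $E_t$. Since $\mathbb E(v^\top E_t)^4\le\kappa+3$ for $\|v\|\le1$, both $\mathbb E\zeta^2$ and $\mathbb E\zeta'^2$ are at most $mk^2(\kappa+3)$.

In Steps 2 and 3, suppose that $\epsilon\le1/2$ and let $u\in\operatorname{col}(U)$ be a unit vector.

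*Step 2: the relabeled score.* Put $x=\|\Pi_{[W,Y]}gu\|^2$ and $x_0=\|\Pi_Wgu\|^2$. The score $Q(gu;Y\mid W)$ is either zero or $(x-x_0)/(1-x_0)$, so it is at most $x$.

Apply Lemma 2 with $\mathcal S_1=\operatorname{col}[X,Y]$ and $\mathcal S_2=\operatorname{col}(g\bar X)$, noting that $gu\perp g\bar X$. This gives

$$
x\le\frac{\|\Pi_{[X,Y]}gu\|^2}{1-\epsilon}\le\frac{\|\Pi_{[\mathbf 1,E]}gu\|^2+\chi'/N}{1-\epsilon}.
$$

Because $gu\perp\mathbf 1$ and $E^\top HE\succeq N(1-\epsilon)I$,

$$
\|\Pi_{[\mathbf 1,E]}gu\|^2\le\frac{\|E^\top gu\|^2}{N(1-\epsilon)}\le\frac{m+\zeta'}{N(1-\epsilon)}.
$$

Using $(1-\epsilon)^{-2}\le1+6\epsilon$, we obtain

$$
N\,\overline Q(gU;Y\mid W)\le(1+6\epsilon)m+4\zeta'+2\chi'. \tag{A3}
$$

*Step 3: the observed score.* We have $M\preceq M_X$, $M_X\Theta=\Theta$, and $\Theta^\top E+E^\top\Theta\preceq\Theta^\top\Theta+E^\top LL^\top E$. Hence

$$
Y^\top MY\preceq2\Theta^\top\Theta+E^\top LL^\top E+E^\top E\preceq N(1+\epsilon)K^{-1}.
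$$

Let $y=Y^\top Mu$. For every $b\in\mathbb R^m$,

$$
Q(u;Y\mid W)\ge\|\Pi_{MY}Mu\|^2\ge2b^\top y-b^\top Y^\top MYb .
$$

Taking $b=Ky/(N(1+\epsilon))$ gives

$$
N\,Q(u;Y\mid W)\ge\frac{y^\top Ky}{1+\epsilon}. \tag{A4}
$$

Lemma 2, now with $\mathcal S_1=\operatorname{col}(g\bar X)$ and $\mathcal S_2=\operatorname{col}(X)$, gives $\|u-Mu\|^2\le2\omega/N$.

The matrix $K$ commutes with $VV^\top$ and is the identity on $\operatorname{col}(V)^\perp$. Thus

$$
y^\top Ky=\|(I-VV^\top)E^\top Mu\|^2+\|K^{1/2}VV^\top y\|^2 .
$$

The first term is at least $m\|Mu\|^2-\zeta-\chi\ge m-2\omega-\zeta-\chi$.

For the second term, write $K^{1/2}VV^\top y=K^{1/2}\Theta^\top u+z$, where

$$
z=K^{1/2}VV^\top E^\top Mu-K^{1/2}\Theta^\top(u-Mu).
$$

Since $K\preceq I$ and $\Theta K\Theta^\top\preceq(N/2)I$, we have $\|z\|^2\le2\chi+2\omega$. The inequality $\|v+z\|^2\ge\|v\|^2/2-\|z\|^2$ bounds the second term below by $s_k/2-2\chi-2\omega$. With (A4), this gives

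$$
N\,\underline Q(U;Y\mid W)\ge\frac{m+s_k/2-\zeta-3\chi-4\omega}{1+\epsilon}. \tag{A5}
$$

*Step 4: conclusion.* Suppose that $\epsilon\le1/2$ and $\overline Q(gU;Y\mid W)\ge\underline Q(U;Y\mid W)$. Then (A3) and (A5) imply

$$
s_k/2\le\zeta+3\chi+4\omega+10\epsilon m+6\zeta'+3\chi'.
$$

The right side is nonnegative. Its mean is at most $C\sqrt m$, because $m^2/\sqrt N\le\sqrt m$. Apply Markov's inequality to it and to $\epsilon$. Each indicator in (5) then has mean at most

$$
\Delta=C\bigl(\sqrt m/s_k+m/\sqrt N\bigr).
$$

If $p_k>\alpha$, the sum of the $J$ indicators exceeds $\alpha(J+1)-1\ge\alpha(J+1)/2$. A last application of Markov's inequality gives $\Pr\{p_k>\alpha\mid\mathcal G\}\le2\Delta/\alpha$. ∎

### A1.5 The Gaussian threshold

Here $Y=\mathbf 1\delta^\top+\Theta_*+E$, where $E$ has i.i.d. standard Gaussian entries, and $X=\mathbf 1$.

**Corollary 1 (Detection above the threshold).** *Let $T/N\to\gamma\in(0,\infty)$. Let $\Theta_*=\Lambda F^\top$ have fixed rank $r$, with $\mathbf 1^\top\Lambda=0$, $F^\top F=TI$, and $T^{-1}\sum_t\|f_t\|^4$ bounded. Suppose that*

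$$
\liminf\frac{\sigma_r(\Theta_*)^2}T>0,\qquad
\liminf\frac{\sigma_k(\Theta_*)^2}{\sqrt{NT}}>1 .
$$

*Hold out a uniformly random set of $m=\lfloor N^{1/3}\rfloor$ dates and use the default pilots. If $\alpha N^{1/6}\to\infty$ and $\alpha(J+1)\ge2$, then $\Pr\{\hat r\ge k\}\to1$. In particular, if $k=r$ and $\alpha\to0$, then $\Pr\{\hat r=r\}\to1$.*

The proof is at the end of this subsection. The converse uses the standard second-moment argument (see Banks et al., 2018).

**Proposition 2 (No consistent detection below the threshold).** *Fix $\delta$, a matrix $\Theta_0$, and $\sigma^2<\sqrt{NT}$. Let $a$ and $b$ be independent uniform sign vectors of lengths $N$ and $T$. If a test rejects with probability at most $\alpha$ at $\Theta_*=\Theta_0$, then its average rejection probability at $\Theta_*=\Theta_0+\sigma ab^\top/\sqrt{NT}$ is at most*

$$
\sqrt\alpha\,\bigl(1-\sigma^4/(NT)\bigr)^{-1/4}.
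$$

*Proof.* Let $\mathcal L$ be the likelihood ratio of the mixture to the null, and let $\lambda=\sigma^4/(NT)$. Let $S_N$ and $S'_T$ be independent sums of $N$ and $T$ random signs, and let $Z$ be an independent standard Gaussian variable. Using $\cosh x\le e^{x^2/2}$ twice,

$$
\mathbb E_0\mathcal L^2=\mathbb E\,e^{\sigma^2S_NS'_T/(NT)}\le\mathbb E\,e^{\lambda S_N^2/(2N)}=\mathbb E\,e^{\sqrt{\lambda/N}\,ZS_N}\le\mathbb E\,e^{\lambda Z^2/2}=(1-\lambda)^{-1/2}.
$$

The Cauchy–Schwarz inequality completes the proof. ∎

*Proof of Corollary 1.* We use two published facts about an $n\times t$ standard Gaussian matrix $G$ with $n/N\to1$ and $t/N\to\gamma$. Let $x_*=(1+\sqrt\gamma)^2$.

First, $\|G\|^2/N\to x_*$ in probability (Geman, 1980). Second, the spectral distribution of $G^\top G/N$ converges in probability to the law of Marchenko and Pastur (1967). Together they imply that, for $x>x_*$,

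$$
\frac1t\operatorname{tr}\Bigl(xI-\frac{G^\top G}N\Bigr)^{-1}\to\psi(x)=\frac{x+\gamma-1-\sqrt{(x-1-\gamma)^2-4\gamma}}{2\gamma x}
$$

in probability. Note that $\psi(x)\to1/(\gamma+\sqrt\gamma)$ as $x\downarrow x_*$.

Assumptions 1 and 2 hold, so it suffices to verify (A2). Sampling without replacement gives $\mathbb E\|F_B^\top F_B/m-I\|_F^2=O(1/m)$. Hence

$$
\sigma_r(\Lambda F_B^\top)^2\ge(1-o_p(1))\frac mT\sigma_r(\Theta_*)^2,\qquad
\sigma_k(\Lambda F_A^\top)^2\ge(1-o_p(1))\sigma_k(\Theta_*)^2.
$$

The first inequality gives the first condition in (A2).

For the second condition, fix the split and put $t=T-m$. Express $HY_A$ in an orthonormal basis of $\mathbf 1^\perp$ that begins with the left singular vectors of $\Lambda F_A^\top$, in decreasing order of singular value. The errors remain i.i.d. Gaussian. Let $Y_1=\Theta_1+G_1$ denote the first $k$ rows and $G_2$ the rows after the first $r$, which contain no signal. Deleting rows cannot raise singular values, so

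$$
\sigma_k(HY_A)^2\ge\lambda_k(Y_1^\top Y_1+G_2^\top G_2).
$$

Fix $x>x_*$. With probability tending to one, $\Omega=(xI-G_2^\top G_2/N)^{-1}$ is positive definite with bounded norm. By Sylvester's law of inertia, the right side above then exceeds $Nx$ exactly when

$$
\lambda_{\min}(Y_1\Omega Y_1^\top)>N. \tag{A6}
$$

Let $O$ be an orthonormal basis of the row space of $Y_1$. The matrix $\Omega$ is independent of $Y_1$, and its law is invariant under orthogonal conjugation. We may therefore treat $O$ as a uniformly random $k$-frame, which gives $O^\top\Omega O\to\psi(x)I$ in probability. Thus

$$
\lambda_{\min}(Y_1\Omega Y_1^\top)\ge(\psi(x)-o_p(1))\,\lambda_{\min}(Y_1Y_1^\top).
$$

Let $V_1$ be an orthonormal basis of the row space of $\Theta_1$. For every fixed $\eta\in(0,1)$,

$$
Y_1Y_1^\top\succeq(1-\eta)\Theta_1\Theta_1^\top+G_1G_1^\top-\eta^{-1}\|G_1V_1\|^2I .
$$

Here $\|G_1V_1\|=O_p(1)$ and $G_1G_1^\top/N\to\gamma I$ in probability. Taking $\eta$ small, we find a constant $c_0>0$, independent of $x$, such that

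$$
\lambda_{\min}(Y_1Y_1^\top)\ge N(\sqrt\gamma+\gamma+c_0)
$$

with probability tending to one.

Choose $x>x_*$ so close to $x_*$ that $\psi(x)(\sqrt\gamma+\gamma+c_0)>1$. Then (A6) holds with probability tending to one, and so does $\sigma_k(HY_A)^2>Nx$. Since $\|HE_A\|^2/N\to x_*<x$ in probability, the second condition in (A2) follows.

Theorem 3 now gives $\Pr\{\hat r\ge k\}\to1$, and Theorem 1 gives $\Pr\{\hat r>r\}\le\alpha$. ∎
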